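\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{\normalfont\scshape Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dnormf}[1]{{\wr\!\!\wr}\,#1\,{\wr\!\!\wr}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\begin{document}

\title{On the probability of a functional champion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A champion among $n$ iid stochastic processes is an observation that dominates all the others at every point. Dombry, Falk and Zott proved that, for copula processes in the max-domain of attraction of a max-stable process, the probability of seeing a champion tends to the expected dual $D$-norm function of the limit process. We give a short elementary proof. The sample is cut into two blocks, and a counting argument compares the probability of a champion with the probability that one block maximum dominates the other. The portmanteau theorem and the inclusion-exclusion principle then give the limit. No exponent measure, point process or uniform integrability argument is needed. The same proof yields the limit survival function of a complete record.
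\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection*{Preliminaries}

Throughout, $S$ is a nonempty compact metric space, and the space $C(S)$ of continuous real functions carries the supremum norm. Maxima of functions and inequalities between them are taken pointwise. We write $\bar E^-(S)$ for the set of bounded functions $f\leq0$ on $S$ that are continuous outside a finite set.

A \emph{standard max-stable process} (SMSP) is a max-stable process $\bm\eta=(\eta_s)_{s\in S}$ in $C(S)$ with margins $P(\eta_s\leq x)=e^x$, $x\leq0$. Its law is described by its \emph{$D$-norm}:
\begin{equation}\label{eq:df}
P(\bm\eta\leq f)=\exp(-\norm f_D),\qquad \norm f_D:=E\Big(\sup_{s\in S}\abs{f(s)}Z_s\Big),\qquad f\in\bar E^-(S).
\end{equation}
Here the \emph{generator} $\bm Z\geq0$ is a process in $C(S)$ with $E(Z_s)=1$ for all $s$ and $E(\sup_sZ_s)<\infty$; see \citet{ghv90} and \citet{afh13}. Taking $f\equiv-\varepsilon$ and letting $\varepsilon\downarrow0$ shows that
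\begin{equation}\label{eq:negative}
\max_{s\in S}\eta_s<0\qquad\text{almost surely.}
\end{equation}
The \emph{dual $D$-norm function} is $\dnormf f_D:=E(\inf_{s\in S}\abs{f(s)}Z_s)$.

Let $\bm U^{(1)},\bm U^{(2)},\dotsc$ be independent copies of a \emph{copula process} $\bm U$, that is, a process in $C(S)$ with uniform margins on $(0,1)$. Our standing assumption, written $\bm U\in\mathcal D(\bm\eta)$, is the convergence in distribution
\begin{equation}\label{eq:doa}
n\Big(\max_{i\leq n}\bm U^{(i)}-1\Big)\to_{\mathcal D}\bm\eta\qquad\text{in }C(S).
\end{equation}

We use two textbook facts on weak convergence in a separable metric space \citep[Theorems 2.1 and 3.2]{bil68}. The first is the portmanteau theorem: if $Y_n\to_{\mathcal D}Y$, then $\limsup_nP(Y_n\in K)\leq P(Y\in K)$ for closed $K$, and $P(Y\in G)\leq\liminf_nP(Y_n\in G)$ for open $G$. The second is that if $Y_n$ and $Y_n'$ are independent and both converge in distribution, then they converge jointly, with independent limits.

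\subsection*{Outline and terminology}

For a nonempty closed set $T\subset S$, we write $g\geq_Th$ or $g>_Th$ if the inequality holds at every point of $T$. Among $\bm U^{(1)},\dotsc,\bm U^{(n)}$, the observation $\bm U^{(k)}$ is a \emph{champion on $T$} if $\bm U^{(k)}\geq_T\bm U^{(i)}$ for all $i\neq k$. It is a \emph{strict champion on $T$} if this holds with $>_T$. Put
\begin{align*}
p_n(T)&:=P(\text{there is a champion on }T),\\
r_n(T)&:=P(\text{there is a strict champion on }T)\leq p_n(T).
\end{align*}
If the last observation $\bm U^{(n)}$ is a strict champion on $S$, it is called a \emph{complete record}. The probability of this event is denoted by $\bar\pi_n(\bm U)$. There is at most one strict champion, so symmetry gives $r_n(S)=n\bar\pi_n(\bm U)$.

For finite $S$, \citet{drs15} obtained the limit of $p_n(S)$, which they call the \emph{extremal concurrence probability}, from point process convergence and Slivnyak's formula. \citet{has18} proves a more general finite-dimensional result with the exponent measure, and traces the convergence back to work of Gnedin, such as \citet{gne98}.

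For general $S$, the limit was found by \citet[Theorem 3.1]{dfz15}. Their proof starts from the expansion $nP(n(\bm U-1)>f)\to\dnormf f_D$. This rests on the convergence of the rescaled laws of $1/(1-\bm U)$ to an exponent measure on $C(S)$ and on the polar decomposition of that measure \citep[Sections 9.3 and 9.4]{dhf06}. They then replace $f$ by the normalized sample maximum, using the extended continuous mapping theorem and uniform integrability.

The proof below needs none of these steps, because it applies \eqref{eq:doa} directly to two block maxima. Section \ref{sec:blocks} shows in this way that the limit exists. Section \ref{sec:limit} identifies it and treats the distribution of a complete record.

Some ingredients have precedents. The observations that attain the maximum somewhere form the \emph{hitting scenario} of \citet{drs15}. These authors also use it to bound the bias of their concurrence estimator for max-stable vectors, by a count akin to Lemma \ref{lem:blocks}. Inclusion-exclusion formulas for the finite-dimensional limit occur in their paper and in \citet{has18}; see also \citet[Remark 2.3]{dfz15}. That $\dnormf f_D$ is the slope of $P(\bm\eta>tf)$ at $t=0$ goes back to \citet{afh13}. None of these results is assumed here.

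\section{Splitting the sample}\label{sec:blocks}

A small block of the sample is unlikely to contain two observations that contribute to the maximum. Hence, up to a second order term, it dominates the rest of the sample only if it contains a champion.

\begin{lemma}\label{lem:blocks}
Let $T\subset S$ be nonempty and closed, and let $1\leq m<n$. The block maxima $\bm A:=\max_{i\leq m}\bm U^{(i)}$ and $\bm B:=\max_{m<i\leq n}\bm U^{(i)}$ satisfy
\[
\frac mn\,p_n(T)\leq P(\bm A\geq_T\bm B),\qquad P(\bm A>_T\bm B)\leq\frac mn\,r_n(T)+\Big(\frac mn\Big)^2.
\]
\end{lemma}

\begin{proof}
Let $I$ be a uniformly distributed $m$-element subset of $\{1,\dotsc,n\}$, independent of the sample. Taking the two maxima over $I$ and its complement does not change the law of $(\bm A,\bm B)$. We do so, and condition on the sample.

If some $\bm U^{(k)}$ is a champion on $T$, then the event $k\in I$ has probability $m/n$ and implies $\bm A\geq_T\bm B$. This gives the first inequality.

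Let $L\neq\emptyset$ be the set of those $k$ for which $U_s^{(k)}=\max_{i\leq n}U_s^{(i)}$ at some $s\in T$. The event $\bm A>_T\bm B$ forces $L\subset I$. If $\abs L=1$, there is a strict champion on $T$, and $L\subset I$ has probability $m/n$. If $\abs L\geq2$, it has probability at most $\frac{m(m-1)}{n(n-1)}\leq(m/n)^2$. This gives the second inequality.
\end{proof}

To pass to the limit, let $\bm\eta'$ be an independent copy of $\bm\eta$ and put
\[
q_T(t):=P\Big(\frac{\bm\eta'}t\geq_T\frac{\bm\eta}{1-t}\Big),\qquad 0<t<1.
\]

\begin{prop}\label{prop:bounds}
For each nonempty closed $T\subset S$, the sequences $p_n(T)$ and $r_n(T)$ have a common limit $p(T)$, and
\begin{equation}\label{eq:bounds}
p(T)\leq\frac{q_T(t)}t\leq p(T)+t,\qquad 0<t<1.
\end{equation}
In particular, $p(T)=\lim_{t\downarrow0}q_T(t)/t$.
\end{prop}

\begin{proof}
Take $m=\lfloor tn\rfloor$ in Lemma \ref{lem:blocks}, with $n$ large. The two blocks are independent, so \eqref{eq:doa} gives
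\[
\big(n(\bm A-1),\,n(\bm B-1)\big)\to_{\mathcal D}\Big(\frac{\bm\eta'}t,\frac{\bm\eta}{1-t}\Big).
\]
In $C(S)^2$ the set $\{(g,h):g\geq_Th\}$ is closed, and $\{(g,h):g>_Th\}$ is open because $T$ is compact. By the lemma and the portmanteau theorem,
\[
t\limsup_np_n(T)\leq q_T(t),\qquad P\Big(\frac{\bm\eta'}t>_T\frac{\bm\eta}{1-t}\Big)\leq t\liminf_nr_n(T)+t^2.
\]
For $t<u<1$, \eqref{eq:negative} gives $\bm\eta'/u>\bm\eta'/t$ and $\bm\eta/(1-t)>\bm\eta/(1-u)$. The second inequality, applied at $u$, therefore yields $q_T(t)\leq u\liminf_nr_n(T)+u^2$. Letting $u\downarrow t$, we arrive at
\[
\limsup_np_n(T)\leq\frac{q_T(t)}t\leq\liminf_nr_n(T)+t.
\]
Since $r_n(T)\leq p_n(T)$ and $t$ can be arbitrarily small, all assertions follow.
\end{proof}

\begin{exam}[Perfect dependence and independence]
Both bounds in \eqref{eq:bounds} are attained. Let $T$ consist of two points. If the two components of $\bm\eta$ are equal, then $q_T(t)=t$ and $p(T)=1$. If they are independent, then $q_T(t)=t^2$ and $p(T)=0$.
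\end{exam}

\section{The extremal concurrence probability}\label{sec:limit}

We can now prove Theorem 3.1 of \citet{dfz15}.

\begin{theorem}\label{thm:main}
Let $\bm U$ be a copula process with $\bm U\in\mathcal D(\bm\eta)$, for an SMSP $\bm\eta$ with $D$-norm $\norm\cdot_D$. Then
\[
\lim_{n\to\infty}p_n(S)=\lim_{n\to\infty}n\bar\pi_n(\bm U)=E\left(\dnormf{\bm\eta}_D\right).
\]
\end{theorem}

The error term in \eqref{eq:bounds} does not depend on $T$. This is why a computation on finite sets will suffice.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the generator $\bm Z$ independent of $\bm\eta$, and put
\[
e(T):=E\Big(\min_{s\in T}\abs{\eta_s}Z_s\Big)\leq1.
\]
Fubini's theorem gives $e(S)=E(\dnormf{\bm\eta}_D)$. By Proposition \ref{prop:bounds}, we have to show $p(S)=e(S)$.

First let $T$ be finite, and write $\tau:=t/(1-t)$. For $\emptyset\neq J\subset T$, formula \eqref{eq:df} and the continuity of the margins give
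\[
P\left(\eta_s'<\tau\eta_s\text{ for all }s\in J\mid\bm\eta\right)=\exp\left(-\tau\norm{\bm\eta1_J}_D\right).
\]
By inclusion-exclusion, and since the signs $(-1)^{\abs J-1}$ add up to one,
\begin{equation}\label{eq:inclusion}
q_T(t)=P(\bm\eta'\geq_T\tau\bm\eta)=\sum_{\emptyset\neq J\subset T}(-1)^{\abs J-1}E\big(1-\exp\left(-\tau\norm{\bm\eta1_J}_D\right)\big).
\end{equation}
Divide by $\tau$ and let $t\downarrow0$, so that $\tau/t\to1$. Dominated convergence applies, because $0\leq(1-e^{-\tau y})/\tau\leq y$ for $y\geq0$ and $\norm{\bm\eta1_J}_D\leq\sum_{s\in J}\abs{\eta_s}$. We obtain
\[
p(T)=\sum_{\emptyset\neq J\subset T}(-1)^{\abs J-1}E\Big(\max_{s\in J}\abs{\eta_s}Z_s\Big)=e(T),
\]
where the last step is the identity $\min_{s\in T}a_s=\sum_{\emptyset\neq J\subset T}(-1)^{\abs J-1}\max_{s\in J}a_s$.

Now choose nonempty finite sets $T_1\subset T_2\subset\dotsb$ whose union is dense in $S$. Since all paths are continuous, the events defining $q_{T_j}(t)$ decrease to the event defining $q_S(t)$, and $e(T_j)\downarrow e(S)$. Hence \eqref{eq:bounds} for $T_j$ turns, as $j\to\infty$, into
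\[
e(S)\leq\frac{q_S(t)}t\leq e(S)+t.
\]
Letting $t\downarrow0$ gives $p(S)=e(S)$.
\end{proof}

\citet{dfz15} identify $p_n(S)$ with $n\bar\pi_n(\bm U)$ for each $n$. This is correct if $S$ is finite, or if champions are required to be strict. We have kept the two quantities apart because, in general, two paths can touch at a random point.

\begin{exam}[Ties]
Let $S=(\R/\Z)^2$, let $\delta(x)$ be twice the distance from $x$ to the nearest integer, and let $V$ be uniform on $(0,1)$. Independently of $V$, choose $\bm U$ with equal probabilities among the following functions of $s=(s_1,s_2)$:
\[
\frac{1-\delta(s_1-V)}3,\qquad\frac{1+\delta(s_2-V)}3,\qquad\frac{2+V}3.
\]
This is a copula process. Outside an event of probability $(2/3)^n$, the maximum of $n$ copies is a constant function, so \eqref{eq:doa} holds with $\bm Z\equiv1$. Every path of the second kind dominates every path of the first kind and touches it at height $1/3$. Thus $p_2(S)-r_2(S)\geq2/9$.
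\end{exam}

The argument for Theorem \ref{thm:main} also works in the presence of a threshold. This recovers the limit survival function of a complete record \citep[Proposition 3.7]{dfz15}.

\begin{prop}\label{prop:survival}
Under the assumptions of Theorem \ref{thm:main}, for $f\in\bar E^-(S)$,
\begin{multline*}
nP\left(n(\bm U^{(n)}-1)>f,\ \bm U^{(n)}\textnormal{ is a complete record}\right)\\
\to_{n\to\infty}E\left(\dnormf{\max(\bm\eta,f)}_D\right).
\end{multline*}
\end{prop}

If $P(\bm Z>0)>0$, then $E(\dnormf{\bm\eta}_D)>0$ by \eqref{eq:negative}. Dividing by this number gives the limit of the conditional probability of $n(\bm U^{(n)}-1)>f$, given that $\bm U^{(n)}$ is a complete record.

\begin{proof}[Proof of Proposition \ref{prop:survival}]
Define $p_n^f(T)$ and $r_n^f(T)$ by intersecting the events in $p_n(T)$ and $r_n(T)$ with
\[
F:=\Big\{n\Big(\max_{i\leq n}\bm U^{(i)}-1\Big)>_Tf\Big\}.
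\]
The sequence in the assertion is $r_n^f(S)$. The event $F$ depends only on the unordered sample, so the proof of Lemma \ref{lem:blocks} gives
\[
\frac mn\,p_n^f(T)\leq P(\bm A\geq_T\bm B,\,F),\qquad P(\bm A>_T\bm B,\,F)\leq\frac mn\,r_n^f(T)+\Big(\frac mn\Big)^2.
\]
The functional $\phi(g,h):=\inf_{s\in T}\big(g(s)-\max(h(s),f(s))\big)$ is continuous on $C(S)^2$. With $\Phi_n:=\phi(n(\bm A-1),n(\bm B-1))$ we have
\[
\{\bm A\geq_T\bm B\}\cap F\subset\{\Phi_n\geq0\},\qquad\{\Phi_n>0\}\subset\{\bm A>_T\bm B\}\cap F.
\]
For $m=\lfloor tn\rfloor$, the variables $\Phi_n$ converge in distribution to $\Phi(t):=\phi(\bm\eta'/t,\bm\eta/(1-t))$, which is strictly increasing in $t$ by \eqref{eq:negative}. Thus $q_T^f(t):=P(\Phi(t)\geq0)\leq P(\Phi(u)>0)$ for $t<u<1$. As in Proposition \ref{prop:bounds}, it follows that $p_n^f(T)$ and $r_n^f(T)$ have a common limit $p^f(T)$, and that \eqref{eq:bounds} holds for $p^f(T)$ and $q_T^f(t)$.

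Next, $q_T^f(t)=P(\bm\eta'\geq_T\tau\max(\bm\eta,(1-t)f))$. For finite $T$, this is given by \eqref{eq:inclusion} with $\max(\bm\eta,(1-t)f)$ in place of $\bm\eta$. The modulus of this function is at most $\abs{\bm\eta}$, so dominated convergence yields
\[
p^f(T)=E\Big(\min_{s\in T}\abs{\max(\eta_s,f(s))}Z_s\Big).
\]
Finally, choose the sets $T_j$ so that $T_1$ contains the discontinuities of $f$. A function that is continuous at every point outside $T_1$ has the same infimum over $\bigcup_jT_j$ as over $S$. Hence the last step in the proof of Theorem \ref{thm:main} applies and gives $p^f(S)=E(\dnormf{\max(\bm\eta,f)}_D)$.
\end{proof}

\end{document}
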